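\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The critical rate of the contact process with slow dynamic edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_0(v,p)$ be the critical infection rate of the contact process on dynamical percolation with density $p$ and speed $v$. On $\Z^d$ it is known that $\lambda_0(v,p)\to\infty$ as $v\to0$ if $p<p_c$. We find the rate of divergence, on any vertex-transitive graph:
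1. There are thresholds $p_1\le p_2\le\dotsb<p_c$, converging to $p_c$, such that $\lambda_0(v,p)$ is of exact order $v^{-1/k}$ for $p_k<p<p_{k+1}$, and $v^{1/k}\lambda_0(v,p)$ converges for all but countably many such $p$. The first one, $p_1$, is the immunity threshold of Linker and Remenik.
2. On $\Z$ the thresholds are distinct, so every exponent $1/k$ occurs.
3. At $p=p_c$ the critical rate is bounded in $v$.
It follows that a conjecture of Linker and Remenik on the limit $v\to0$ is true below $p_c$ and false at $p_c$.
\end{abstract}

\maketitle

\section{Introduction}

The contact process \cite{Ha} is a basic model for an infection on a network, and it is natural to ask how it responds when the network changes in time. Linker and Remenik \cite{LR} isolated this question by running the process on stationary dynamical percolation, with density $p$ and update speed $v$. They identified the limit of the critical infection rate $\lambda_0(v,p)$ as $v\to\infty$, and proved that on $\Z$ it diverges as $v\to0$. They also found a density $p_1\in(0,1)$ below which a slow enough network is \emph{immune}, meaning that $\lambda_0(v,p)=\infty$. For general vertex-transitive graphs they conjectured that, as $v\to0$, $\lambda_0(v,p)$ tends to the critical rate of the contact process on static percolation.

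Later work on the slow regime concerns $\Z^d$, $d\ge2$. Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} proved that $\lambda_0(v,p)$ diverges as $v\to0$ when $p<p_c$, and is bounded in $v$ when $p>p_c$. Deshayes and Marchand \cite{DM} proved that $p_1<p_c$. (For complete convergence and a shape theorem, see \cite{SS,RS}.) To our knowledge the order of the divergence has not been determined on any graph, nor has the behavior at $p_c$.

This paper addresses both questions. The divergence turns out to be a power law, whose exponent is a step function of $p$ with values in $\{1,\frac12,\frac13,\dotsc\}$. We state the results first on $\Z$, where they are most complete, and then on vertex-transitive graphs in Section \ref{sec:gen}. Section \ref{sec:proofs} contains the proofs.

\section{Setting and results}

\subsection{The CPDE and the cluster process}\label{sec:def}

In the \emph{contact process with dynamic edges} (CPDE) on $\Z$, edges independently open at rate $vp$ and close at rate $v(1-p)$, starting from equilibrium. Infected sites recover at rate $1$ and transmit across each open edge at rate $\lambda$. Initially only the origin is infected. The process \emph{survives} if with positive probability there are infected sites at all times, and $\lambda_0(v,p)\in(0,\infty]$ is the infimum of the $\lambda$ for which it survives. We write $p_c$ for the bond percolation threshold, which equals $1$ on $\Z$.

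For a finite connected graph $C$ with $n$ vertices, let $\partial_C A$ be the number of edges of $C$ between $A$ and its complement, and put
\[
\kappa(C)=\sum_{(x_1,\dotsc,x_n)}\ \prod_{i=1}^{n-1}\frac1{\partial_C\{x_1,\dotsc,x_i\}},
\]
where the sum is over all orderings of the vertices. For large $\lambda$, the contact process on $C$ lives for a time close to an exponential of mean $\lambda^{n-1}/\kappa(C)$ (Lemma \ref{lem:finite}). Suppose that $v$ is small and $v\lambda^k=b$. On the time scale $1/v$, clusters with at most $k$ vertices then lose the infection at once, while clusters with at least $k+2$ vertices keep it.

Accordingly, for an integer $k\geq1$, $b\in(0,\infty]$ and $\mu<\infty$, we define the \emph{cluster process} as follows. The environment has density $p$ and speed $1$, and the infection crosses open edges at rate $\mu$. In place of recoveries,
\begin{itemize}
\item a cluster with at most $k$ vertices is cured immediately;
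\item a cluster $C$ with $k+1$ vertices is cured, all at once, at rate $\kappa(C)/b$;
\item larger clusters are never cured.
\end{itemize}
Call $(k,b,p)$ \emph{viable} if this process survives for some $\mu<\infty$. Viability is preserved by increasing $b$ or $p$ and by decreasing $k$. Set
\[
p_k=\inf\{p\in(0,1):(k,\infty,p)\text{ is viable}\},\qquad b_k(p)=\inf\{b\in(0,\infty):(k,b,p)\text{ is viable}\},
\]
the empty infima being $1$ and $\infty$ respectively. Then $p_k\le p_{k+1}$, and $b_k$ is non-increasing.

\subsection{Main results}\label{sec:results}

Our starting point is that the two processes can be compared in both directions, at an arbitrarily small cost in $p$.

\begin{proposition}\label{prop:comp}
Let $0<p<p'<1$, $k\ge1$ and $b\in(0,\infty]$, and let $v_j\to0$ and $\lambda_j\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $v_j\lambda_j^{k-1}\to0$ and, if $b<\infty$, that $v_j\lambda_j^k\to b$. If the CPDE with parameters $(v_j,p,\lambda_j)$ survives for all $j$, then $(k,b,p')$ is viable.
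\item Suppose that $v_j\lambda_j^k\to b$. If $(k,b,p)$ is viable, then the CPDE with parameters $(v_j,p',\lambda_j)$ survives for all large $j$.
\end{enumerate}
\end{proposition}

This leads to our main theorem.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $p<p_1$ then $\lambda_0(v,p)=\infty$ for all small $v$. If $p>p_1$ then $\lambda_0(v,p)<\infty$ for all $v>0$.
\item If $p_k<p<p_{k+1}$, then
\[
0<b_k(p+)\le\liminf_{v\to0}v\lambda_0(v,p)^k\le\limsup_{v\to0}v\lambda_0(v,p)^k\le b_k(p-)<\infty.
\]
In particular $\lambda_0(v,p)\sim(b_k(p)/v)^{1/k}$, unless $p$ is one of the at most countably many discontinuities of $b_k$.
\end{enumerate}
\end{theorem}

By (a), our $p_1$ is the immunity threshold of \cite{LR}. The next result shows that the theorem covers every subcritical density other than the thresholds themselves.

\begin{theorem}\label{thm:thr}
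We have $0<p_k<p_c$ for every $k$, and $p_k\to p_c$ as $k\to\infty$.
\end{theorem}

Infinitely many of the intervals $(p_k,p_{k+1})$ are therefore nonempty. On $\Z$ all of them are:

\begin{theorem}\label{thm:strict}
On $\Z$, $p_k<p_{k+1}$ for every $k\ge1$.
\end{theorem}

Together these results sharpen \cite[Thm.~2.4(a)]{LR} as follows.

\begin{corollary}\label{cor:Z}
On $\Z$ there are $0<p_1<p_2<\dotsb\to1$ such that, for every $k$ and every $p\in(p_k,p_{k+1})$, $v^{1/k}\lambda_0(v,p)$ is bounded away from $0$ and $\infty$ as $v\to0$.
\end{corollary}

In words, for $p_k<p<p_{k+1}$ the infection cannot travel forever through clusters with $k+2$ or more vertices, but it can if it also has the use of those with $k+1$ vertices. The rate $\lambda$ must then be large enough for these to stay infected until the environment changes.

\subsection{Extensions to vertex-transitive graphs}\label{sec:gen}

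Let $G=(V,E)$ be an infinite connected vertex-transitive graph of finite degree $\Delta$, with origin $o$. The definitions of Section \ref{sec:def} apply without change.

\begin{theorem}\label{thm:gen}
Proposition \ref{prop:comp} and Theorems \ref{thm:main} and \ref{thm:thr} hold on $G$.
\end{theorem}

On $\Z^d$ this contains the divergence proved in \cite{HUVV}, and the case $k=1$ of $p_k<p_c$ is the theorem of \cite{DM}. The exponent $1/k$ tends to $0$ as $p\uparrow p_c$, which leaves room for a slower divergence at $p_c$. There is none:

\begin{theorem}\label{thm:crit}
If $p_c<1$, then $\sup_{v>0}\lambda_0(v,p_c)<\infty$.
\end{theorem}

Since $\lambda_0$ is non-increasing in $p$, we obtain a dichotomy.

\begin{corollary}
Let $p\in(0,1)$. If $p<p_c$, then $\lambda_0(v,p)$ grows at least like a power of $1/v$ as $v\to0$. If $p\ge p_c$, then $\lambda_0(v,p)$ is bounded in $v$.
\end{corollary}

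The static critical rate is infinite when all clusters are finite. Hence the conjecture in \cite[Sec.~2.3]{LR} holds on every $G$ for $p<p_c$. It fails at $p_c$ whenever there is no infinite cluster there, for instance on $\Z^2$ at $p=\frac12$ (see \cite{Gr}).

\begin{remark}
We do not determine the order of $\lambda_0(v,p_k)$, nor whether $b_k$ is continuous, nor whether the $p_k$ are all distinct on graphs other than $\Z$. We also leave the conjecture open for $p>p_c$.
\end{remark}

\section{Proofs}\label{sec:proofs}

We work on $G$ everywhere except in Section \ref{sec:strict}, so Theorem \ref{thm:gen} needs no separate proof.

\subsection{Graphical representation}

Unless stated otherwise, we measure time in units of $1/v$. Each edge carries Poisson \emph{opening} and \emph{closing marks} on $\R$, of rates $p$ and $1-p$. The environment $\zeta^p_t$ is the set of edges whose last mark up to time $t$ is an opening mark. For the CPDE, edges also carry undirected \emph{arrows} at rate $\lambda/v$, and vertices carry \emph{recoveries} at rate $1/v$. An \emph{infection path} moves forward in time, jumps only along arrows on open edges, and avoids recoveries.

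For the cluster process the arrows have rate $\mu$, and each connected set $U$ of $k+1$ vertices carries a unit Poisson process on $\R\times(0,\infty)$. A point $(t,y)$ cures $U$ if, at time $t$, $U$ is the vertex set of a cluster $C$ and $y\le\kappa(C)/b$. A \emph{cluster path} jumps only along arrows on open edges, stays in clusters with more than $k$ vertices, and is never cured.

In each process the infected sites are those reached by paths from the initial set. Both constructions make sense in other time-dependent environments. Both are increasing in the environment, because adding edges to $C$ decreases $\kappa(C)$.

We use the Mecke formula, Russo's formula and the Harris and Poincar\'e inequalities for Poisson processes \cite[Chs.~4, 18--20]{LP}. We also use the theorem of Liggett, Schonmann and Stacey \cite{LSS} in the following form.
\begin{itemize}
\item[(LSS)] For all $m$ and $\rho>0$ there is $\eps>0$ such that any family of Bernoulli variables with means at least $1-\eps$, having a dependency graph of degree at most $m$, dominates an i.i.d.\ family of mean $1-\rho$.
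\end{itemize}
Stochastic domination is denoted by $\preceq$.

\subsection{Proof of Proposition \ref{prop:comp}}

We freeze the environment on short time intervals and compare the two processes on a static graph. This requires two lemmas, which are proved in Section \ref{sec:lemmas}. Given $\delta>0$, let $H_n^+(p)$ and $H_n^-(p)$ be the sets of edges which belong to $\zeta^p_t$ for some, respectively all, $t\in[n\delta,(n+1)\delta)$.

\begin{lemma}\label{lem:disc}
Let $0<p<p'<1$ and $q=(p+p')/2$. For all small enough $\delta$, if $D_0,D_1,\dotsc$ are independent bond percolations of density $\rho=\delta(p'-p)/4$, independent of the environments, then
\[
\big(H_n^+(p)\cup D_n\big)_{n\ge0}\ \preceq\ \big(\zeta^q_{n\delta}\big)_{n\ge0}\ \preceq\ \big(H_n^-(p')\setminus D_n\big)_{n\ge0}.
\]
\end{lemma}

\begin{lemma}\label{lem:finite}
Let $\eta$ be the contact process with infection rate $\lambda$ and recovery rate $1$ on a connected graph $C$ with $n$ vertices, started from a nonempty set. If $\lambda,T\to\infty$ with $T\lambda^{1-n}\to\theta\in[0,\infty]$, then $\P(\eta_T\ne\emptyset)$ and $\P(\eta_T=C)$ both tend to $e^{-\kappa(C)\theta}$.
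\end{lemma}

Fix $\delta$ and $\rho$ as in Lemma \ref{lem:disc}, let $D$ be a bond percolation of density $\rho$, and drop the index $j$ from $v_j$ and $\lambda_j$. For $H\subseteq E$ and $S\subseteq V$, let $\Gamma(H,S)$ and $\Xi(H,S)$ be the states at time $\delta$ of the contact process and of the cluster process, run from $S$ in the static environment $H$. We will show that for large $j$, and all $H$ and $S$,
\begin{align}
\Gamma(H,S)&\preceq\Xi(H\cup D,S)&&\text{in case (a), with $\mu=\lambda/v$},\label{eq:up}\\
\Xi(H\setminus D,S)&\preceq\Gamma(H,S)&&\text{in case (b), with $\mu$ fixed}.\label{eq:low}
\end{align}
This is enough. In (a), the contact process survives in the piecewise constant environment $(H_n^+(p))$. Condition on that sequence and apply \eqref{eq:up} in successive time intervals, using monotonicity in $S$. The cluster process then survives in $(H_n^+(p)\cup D_n)$, hence in $\zeta^{p'}$ by Lemma \ref{lem:disc}. In (b), the lemma shows that the cluster process survives in $(H_n^-(p')\setminus D_n)$. By \eqref{eq:low} the contact process survives in $(H_n^-(p'))$, hence in $\zeta^{p'}$.

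The limits below involve only finitely many finite graphs, so they are uniform in $H$ and $S$.

\begin{proof}[Proof of \eqref{eq:up}]
Call a component $C$ of $H$ \emph{small} if $|C|\le k$, or if $|C|=k+1$ and $b<\infty$. Put $s(C)=0$ in the first case and $s(C)=e^{-\delta\kappa(C)/b}<1$ in the second. Lemma \ref{lem:finite} with $T=\delta/v$ gives $\P(\Gamma(H,C)\ne\emptyset)\to s(C)$.

Select each vertex independently with probability $\rho'$, and let $D'$ be the union of the edge sets of the balls of radius $k+1$ in $G$ around the selected vertices. By (LSS) we can fix $\rho'>0$ so that $D'\preceq D$. Call a small component $C$ \emph{protected} if it contains a selected vertex, or if $|C|=k+1$ and its Poisson process has no point in $[0,\delta]\times(0,\kappa(C)/b]$. This has a probability strictly larger than $s(C)$ and independent of $j$. In the environment $H\cup D'$, no vertex of a protected or of a non-small component is ever cured.

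Since $\mu\to\infty$, with probability tending to $1$ the arrows in a small component lead from each of its vertices to every other by time $\delta$. For large $j$, the probability that this happens and $C$ is protected exceeds $\P(\Gamma(H,C)\neq\emptyset)$. On that event $C\subseteq\Xi(H\cup D',S)$ whenever $S$ meets $C$. These events are independent for different $C$, and independent of the arrows in the non-small components. In the latter we let the two processes use the same arrows. This proves \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:low}]
Both sides are independent over the components of $H$, so consider one component $C$ meeting $S$. If $|C|\le k$, the left side is empty in $C$. If $|C|=k+1$, it is nonempty in $C$ with probability at most $(1-\rho^{|E(C)|})e^{-\delta\kappa(C)/b}$. For large $j$ this is less than $\P(C\subseteq\Gamma(H,S))$, by Lemma \ref{lem:finite}.

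Suppose now that $k+2\le|C|\le\infty$. In the graph metric of $C$, take a maximal set of centers at mutual distances larger than $2(k+1)$. Assign each vertex to its nearest center, breaking ties by a fixed order. This partitions $C$ into connected \emph{cells} of bounded size, each with at least $k+2$ vertices.

Split the arrows of the contact process into \emph{transport} arrows, of rate $2\mu$, and \emph{internal} arrows, of rate $\lambda/v-2\mu$. Divide $[0,\delta]$ into intervals $I_1,\dotsc,I_N$ of equal length $\sigma\sim v/\sqrt\lambda$. Say that a cell $Q$ is \emph{clean at $i$} if, in each $I_l$ with $|l-i|\le1$, there is no recovery in $Q$ and the internal arrows in $Q$ lead from each vertex of $Q$ to every other. Say that $Q$ is \emph{good} if it is clean at $1$ and at $N$, and some infection path in $Q$ runs from time $0$ to time $\delta$ using only internal arrows. Both events have probability tending to $1$, by the choice of $\sigma$ and by Lemma \ref{lem:finite}, since $v\lambda^{k+1}\to\infty$. Their use is the following.
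\begin{itemize}
\item[$(*)$] If $Q$ is good and is clean at $i$ and $i'$, then for $x\in Q$ and $s\le s'$ with $s\in I_i$, $s'\in I_{i'}$, there is an infection path from $(x,s)$ to $(x,s')$.
\end{itemize}
Indeed, if $i'\le i+3$ the path can stay at $x$. Otherwise it joins the long path in $Q$ during $I_{i+1}$, follows it, and returns to $x$ during $I_{i'-1}$.

The indicators that $Q$ is clean at $1,\dotsc,N$ are $2$-dependent, so by (LSS) they dominate i.i.d.\ variables $c_{Q,i}$ with mean tending to $1$. By the Harris inequality they still do so conditionally on the increasing event that $Q$ is good. We may therefore take the $c_{Q,i}$ independent of $g_Q=\mathbf 1_{Q\text{ good}}$, in such a way that $g_Q=c_{Q,i}=1$ implies that $Q$ is clean at $i$. Different cells are independent.

For an edge $e$ of $C$ with endpoints in the cells $Q,Q'$ (possibly equal), consider the variables $g_Qg_{Q'}$ and $c_{Q,i}c_{Q',i}$, and apply (LSS) to these two independent families. For large $j$ we obtain a copy of $D$ and an independent i.i.d.\ set of \emph{usable} pairs $(e,i)$, of density $\frac34$, with the following properties. If $e\notin D$ then $Q$ and $Q'$ are good. If moreover $(e,i)$ is usable, then they are clean at $i$. All of this is independent of the transport arrows.

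Keep only the transport arrows in usable pairs $(e,i)$. For $m\ge1$ and $e^{-\mu\sigma}\ge\frac23$,
\[
\tfrac34\,e^{-2\mu\sigma}\frac{(2\mu\sigma)^m}{m!}\ \ge\ e^{-\mu\sigma}\frac{(\mu\sigma)^m}{m!}.
\]
So the arrows kept contain independent Poisson processes of rate $\mu$, independent of $D$. Build $\Xi(H\setminus D,S)$ from these. Every vertex visited by a cluster path is incident to an edge of $H\setminus D$, so its cell is good. That cell is also clean at the times when the path arrives at the vertex and leaves it, including times $0$ and $\delta$. By $(*)$, each stay at a vertex can be replaced by an infection path, and \eqref{eq:low} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\ell_k(p)$ and $u_k(p)$ be the lower and upper limits of $v\lambda_0(v,p)^k$ as $v\to0$. Applying the two parts of Proposition \ref{prop:comp} with $b<\infty$ and $\lambda_j=(b/v_j)^{1/k}$ gives
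\begin{equation}\label{eq:sand}
b_k(p')\le\ell_k(p)\quad\text{and}\quad u_k(p')\le b_k(p)\qquad\text{for }p<p'.
\end{equation}

Next, $u_k(p)<\infty$ for $p>p_k$. Otherwise there would be $v_j\to0$ and $\lambda_j<\lambda_0(v_j,p)$ with $v_j\lambda_j^k\to\infty$, contradicting Proposition \ref{prop:comp}(b) with $b=\infty$.

Similarly, $\ell_k(p)>0$ for $p<p_{k+1}$. Otherwise there would be $v_j\to0$ such that $\lambda_j=\lambda_0(v_j,p)+\log(1/v_j)$ satisfies $v_j\lambda_j^k\to0$. Proposition \ref{prop:comp}(a), applied with $k+1$ and $b=\infty$, would then give $p_{k+1}\le p$. By \eqref{eq:sand} these two facts imply $0<b_k<\infty$ on $(p_k,p_{k+1})$, and (b) follows from \eqref{eq:sand}.

If $\lambda_0(v_j,p)<\infty$ along some sequence $v_j\to0$, the last argument with $k=0$ gives $p_1\le p$. If $p>p_1$, then $u_1(p)<\infty$, so $\lambda_0(v,p)$ is finite for small $v$. It is then finite for all $v$, because $\lambda_0(v,p)/v$ is non-increasing in $v$ \cite[Prop.~2.1]{LR}. This proves (a).\qed

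\subsection{Proof of Theorem \ref{thm:thr}}

By \cite[Secs.~2.2, 2.3]{LR}, $\lambda_0(1,p)=\infty$ for small $p>0$. Hence $p_1>0$ by Theorem \ref{thm:main}(a). The rest of the proof has three parts.

\medskip\noindent\emph{If $p<p_c$, then $p_k\ge p$ for large $k$.}
By Lemma \ref{lem:disc} there are $q<p_c$, $\delta>0$ and a coupling in which $H^+_n(p)\subseteq\omega_n:=\zeta^q_{n\delta}$ for all $n$. Let $E_n(y)$ be the event that there are $o=x_0,x_1,\dotsc,x_n=y$ such that, for each $i<n$, $x_i$ and $x_{i+1}$ lie in a common cluster of $\omega_i$ with more than $k$ vertices. It suffices to show that $\sum_y\P(E_n(y))\to0$.

Write $C_x$ for the cluster of $x$ under the percolation measure $\pi_q$. As $q<p_c$, $|C_o|$ has an exponential tail \cite{AV}. Thus $\chi=\sum_ye^{c\,d(o,y)}\pi_q(y\in C_o)$ is finite for some $c>0$. On $E_n(y)$, erasing loops gives a self-avoiding path from $o$ to $y$ made of $n$ possibly empty pieces, which are open in $\omega_0,\dotsc,\omega_{n-1}$ respectively. The trajectories of different edges are independent. By Reimer's inequality \cite{Re}, the probability that several events occur on disjoint sets of edges is then at most the product of their probabilities. Summing over the endpoints of the pieces,
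\begin{equation}\label{eq:far}
\sum_ye^{c\,d(o,y)}\,\P(E_n(y))\le\chi^n.
\end{equation}

For $y$ near $o$ we use hypercontractivity \cite[Ch.~10]{OD}: if $\mathsf P$ is the transition operator of $\zeta^q$ over time $\delta/2$, there is $r>2$ such that $\|\mathsf Pf\|_{L^r(\pi_q)}\le\|f\|_{L^2(\pi_q)}$ for all $f$. Work in $L^2(V\times\{0,1\}^E)$, with counting measure times $\pi_q$. Let $\mathsf P$ act on the second variable, and put
\[
\mathsf Kf(x,\omega)=\mathbf 1_{|C_x|>k}\sum_{y\in C_x}f(y,\omega),\qquad \eps_k=\big\||C_o|\mathbf 1_{|C_o|>k}\big\|_{L^{r/(r-2)}(\pi_q)}.
\]
For $g=\mathsf Pf$, the inequalities of Cauchy--Schwarz and H\"older give
\[
\langle g,\mathsf Kg\rangle=\E\sum_{C:|C|>k}\Big(\sum_{x\in C}g(x)\Big)^2\le\sum_x\E\big[|C_x|\mathbf 1_{|C_x|>k}\,g(x)^2\big]\le\eps_k\sum_x\|g(x)\|_{r}^2\le\eps_k\|f\|^2.
\]
This form is symmetric and nonnegative, so $\|\mathsf{PKP}\|\le\eps_k$. Bounding $\P(E_n(y))$ by the expected number of sequences $(x_i)$, and using $\|\mathsf K\mathbf 1_y\|^2\le\chi$, we get for $n\ge2$
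\[
\P(E_n(y))\le\big\langle\mathsf{PK}\mathbf 1_o,(\mathsf{PKP})^{n-2}\,\mathsf{PK}\mathbf 1_y\big\rangle\le\chi\,\eps_k^{n-2}.
\]
Use this when $d(o,y)\le Mn$, and \eqref{eq:far} otherwise:
\[
\sum_y\P(E_n(y))\le\Delta^{Mn+1}\chi\,\eps_k^{n-2}+(\chi e^{-cM})^n.
\]
Choose an integer $M$ with $\chi e^{-cM}<1$. Since $\eps_k\to0$, for large $k$ the right side tends to $0$.

\medskip\noindent\emph{If $p_c=1$, then $p_k<1$.}
This is a block argument like the one in \cite{LR}. Take a copy of $\Z$ in $G$, and let $\Lambda_i=\{(i-1)k,\dotsc,(i+1)k\}$ and $\mu=1$. Call $(i,n)$ good if each edge of $\Lambda_i$ has an opening mark in $[(n-1)T,nT]$ and no closing mark in $[(n-1)T,(n+1)T]$, and the arrows in $\Lambda_i$ lead from each vertex to every other during $[nT,(n+1)T]$. Cluster paths then join $(ik,nT)$ to $((i\pm1)k,(n+1)T)$. These events have bounded range of dependence, and their probability is close to $1$ if we take $T$ large and then $p$ close to $1$. By (LSS) and comparison with oriented percolation \cite{Du}, $(k,\infty,p)$ is viable.

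\medskip\noindent\emph{If $p_c<1$, then $p_k<p_c$.}
We prove a survival criterion which will also give Theorem \ref{thm:crit}. Put $c_0=p_c(1-p_c)/4$ and $\varphi=(1-p_c)/2$. Fix $a\ge12$ so large that, for every $K\ge1$, the number $w=a^{-K}$ satisfies
\begin{equation}\label{eq:a}
w\le\varphi\qquad\text{and}\qquad2(K+1)\,w\,\varphi^{-\Delta(K+2)}<c_0/2.
\end{equation}
Let $h=\sqrt v$. Let $f_1$ be the probability that, on a permanently open segment with $K$ edges, no infection path runs from time $0$ to time $3$. Let $f_2$ be the probability that a permanently open segment with $K+1$ edges is not crossed by infection paths in both directions during $[0,h]$.

\begin{proposition}\label{prop:dfs}
If $h+f_1+f_2\le w^2$, then the CPDE survives at $p=p_c-c_0w/2$.
\end{proposition}

From \cite{DM} we take the idea of exploring a percolation cluster along with the infection, giving closed edges a second chance while the infection waits on open edges behind them. There it waits on one edge. Here it needs $K$ edges, and we control the resulting dependence by exploring depth first.

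\begin{proof}
We keep a stack $o=x_0,\dotsc,x_{n-1}$ of visited vertices, with times $0=t_0<\dots<t_{n-1}$. Initially it contains only $o$. At each step we \emph{query} the first unqueried edge $e$, in a fixed order, from the top vertex $x_{n-1}$ to an unvisited vertex. If there is no such edge, we remove $x_{n-1}$ from the stack.

The answer is positive if $e$ is open at time $t_{n-1}$, in which case we set $W=0$, or failing that at time $t_{n-1}+w$, in which case we set $W=w$. After a positive answer the other endpoint of $e$ is visited and becomes $x_n$, with $t_n=t_{n-1}+W+h$. We then test the segment $\Sigma=(x_{(n-K-1)\vee0},\dotsc,x_n)$ for the following conditions, the last two only if $n>K$:
\begin{enumerate}[label=(c\arabic*)]
\item The edge $e$ is open throughout $[t_n-h,t_n]$, and the other edges of $\Sigma$ are open throughout $[t_{n-1},t_n]$.
\item With all edges regarded as open, some infection path $\gamma_n$ in the segment $(x_{n-K-1},\dotsc,x_{n-1})$ runs from time $t_{n-1}-h$ to time $t_n$.
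\item With all edges regarded as open, infection paths cross $\Sigma$ in both directions during $[t_n-h,t_n]$.
\end{enumerate}
If the test fails, all remaining queries from vertices of $\Sigma$ are \emph{forced}: they are answered negatively without looking at the edge. These queries come immediately, there are at most $B=\Delta(K+2)$ of them, and afterwards $\Sigma$ has left the stack. In particular, the segment under test is disjoint from all the segments which failed earlier.

Suppose that the exploration never stops. The tree of visited vertices then contains an infinite ray $(x_n)$, all of whose tests were passed. By (c1), the paths in (c2) and (c3) use only open edges. During $[t_n-h,t_n]$ both $\gamma_n$ and $\gamma_{n+1}$ lie in $\Sigma$. Either they meet then, or one of the crossings in (c3) meets first $\gamma_n$ and then $\gamma_{n+1}$. So there is an infinite infection path. If this has positive probability, then by stationarity and transitivity the CPDE survives.

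An unforced query concerns an edge not yet examined. Given the past, it is answered positively with probability
\[
q=p+p(1-p)(1-e^{-w})\in[\,p_c+c_0w/2,\ 1-\varphi\,].
\]
Given a positive answer, $W=w$ with probability $(q-p)/q\le w$.

We next bound the conditional probability that the test fails. All that is known about an edge of $\Sigma$ is that it is open on a time interval containing the start of its interval in (c1), and possibly that it was closed at an earlier instant. By the Markov property, (c1) fails with probability at most $(K+1)(h+w^2)$. For (c2) and (c3), condition on the environment and on the arrows and recoveries outside $\Sigma$. The earlier failed tests are then determined, and the earlier passed tests are increasing events. By the Harris inequality, (c2) or (c3) fails with probability at most $f_1+f_2$. So, given the past and a positive answer, the test fails with probability at most $\eps=2(K+1)w^2$.

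Finally, condition only on the first $m$ answers, which determine the next edge to be queried. Let $l\le m$ be the index of the last positive answer, if there is one. Query $m+1$ can be forced only if $m-l<B$ and the test after query $l$ failed. Given the first $l$ answers, this failure has probability at most $\eps$, while $m-l$ negative answers have probability at least $\varphi^B$. By Bayes' rule, query $m+1$ is forced with probability at most $\eps\varphi^{-B}$. Its answer is therefore positive with probability at least $q'=q-\eps\varphi^{-B}$, and $q'>p_c$ by \eqref{eq:a}.

We can thus couple the exploration with a percolation of density $q'$ in which every edge with a negative answer is closed. If the exploration stops, the cluster of $o$ in this percolation is finite. Hence with positive probability it never stops.
\end{proof}

For $\lambda\ge1$, the infection crosses a given edge within time $v$, with no recovery at either endpoint, with probability at least $(1-e^{-1})e^{-2}\ge\frac1{12}$. Independent attempts to cross the segment give
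\begin{equation}\label{eq:f2}
f_2\le2\exp\!\big(-12^{-(K+1)}\lfloor v^{-1/2}/(K+1)\rfloor\big).
\end{equation}
Now take $K=k+1$ and $\lambda=v^{-1/k}$, and let $v\to0$. Then $h\to0$ and $f_2\to0$, and $f_1\to0$ by Lemma \ref{lem:finite}. So the CPDE survives at $p=p_c-c_0w/2$ for small $v$. Proposition \ref{prop:comp}(a) with $b=\infty$ gives $p_k\le p<p_c$.\qed

\subsection{Proof of Theorem \ref{thm:strict}}\label{sec:strict}

Contracting one edge of $\Z$ out of every $k+1$ turns clusters with at least $k+1$ edges into clusters with at least $k$ edges. The contracted edges can be opened for free, and we trade this gain for a lower density on the other edges by the method of Aizenman and Grimmett \cite{AG}. The constants must not depend on $\mu$.

Divide $\Z$ into \emph{rooms} of $k+1$ consecutive vertices. Edges inside rooms are \emph{ordinary}, and edges between rooms are \emph{doors}. Give ordinary edges opening and closing rates $p$ and $\beta\in[1-p,2]$. Give doors rates $p+s$ and $1-p-s$, with $0\le s\le(1-p)/2$. Arrows have rate $\mu\ge1$. A path is \emph{admissible} if it jumps only along arrows on open edges and its cluster always contains at least $k$ ordinary edges.

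Restrict the graph to an interval $\Lambda\ni0$ made of finitely many rooms, at least two. For $T\ge7$, let $A$ be the event that an admissible path runs from $(0,0)$ to time $T$. Use only the marks in $[-T',T']$, where $T'\ge T+20$, with all edges closed at time $-T'$. We will show that
\begin{equation}\label{eq:AG}
-\partial_\beta\P(A)\le C\,\partial_s\P(A).
\end{equation}
In this section $C\ge1$ denotes constants depending only on $k$ and on a compact subset of $(0,1)$ containing $p$.

Assume \eqref{eq:AG}, and take $p>p_{k+1}$. For $s=0$, $\beta=1-p$ and some $\mu$, admissible paths on $\Z$ survive, because any $k+1$ consecutive edges include $k$ ordinary ones. By \eqref{eq:AG}, $\P(A)$ is non-decreasing in $s$ along the line $\beta=1-p+s/C$. Letting $T'\to\infty$, then $\Lambda\uparrow\Z$ and then $T\to\infty$, we get survival at $s=(1-p)/2$. Contract the doors and rescale time. This shows that $(k,\infty,\tilde p)$ is viable for $\tilde p=p/(1+\frac{1-p}{2C})$. Letting $p\downarrow p_{k+1}\in(0,1)$ gives $p_k<p_{k+1}$.

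We prove \eqref{eq:AG} in three steps. Say that a time $u$ is \emph{pivotal} for an ordinary edge $e$ if $A$ holds when $e$ is declared open on $[u,u+1]$, and fails when it is declared closed there. This requires $u\in[-1,T]$.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{eq:loc}
-\partial_\beta\P(A)\le C\sum_e\int_{-1}^T\P(u\text{ is pivotal for }e)\,du.
\end{equation}
By Russo's formula the left side is $\sum_e\int\P(F_{e,t})\,dt$, where $F_{e,t}$ is the event that adding a closing mark at $(e,t)$ destroys $A$. On $F_{e,t}$ the edge is open at $t$, and the new mark closes it until its next mark $t'$ (put $t'=T'$ if there is none). Let $r$ be the infimum of the $u\in[t,t']$ such that closing $e$ on $[t,u)$ destroys $A$. If $r<t+1$, then $t$ is pivotal. Otherwise, for every $u\in(r-1,r)$ the following event $F_{e,t,u}$ occurs: $e$ is open at $t$, it has no mark in $(t,u]$, and $u$ is pivotal once $e$ is closed on $[t,u)$. Thus
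\[
\P(F_{e,t})\le\P(t\text{ is pivotal for }e)+\int_{u>t}\P(F_{e,t,u})\,du.
\]
Fix $u$. By the Mecke formula, closing $e$ on $[t,u)$, on the event that it has no mark in $(t,u]$, and integrating against $\beta\,dt$, produces the law of its trajectory before $u$ on the event that its last mark is a closing mark. On $F_{e,t,u}$ the trajectory after $u$ starts open rather than closed. But pivotality depends on that trajectory only after $u+1$, where the two laws differ by a factor at most $C$. Hence $\int_{t<u}\P(F_{e,t,u})\,dt\le C\,\P(u\text{ is pivotal for }e)$, which proves \eqref{eq:loc}.

\medskip\noindent\emph{Step 2.} We modify the configuration near a pivotal time. To \emph{open an edge on $[t,t']$} means to do the following, in order.
\begin{itemize}
\item If it has no mark in $(t',t'+1)$, add at a uniform time there a mark agreeing with its current state.
\item Delete its closing marks in $[t-1,t']$.
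\item If it has no opening mark in $(t-1,t)$, add one at a uniform time there.
\end{itemize}
The new trajectory is above the old one, is open on $[t,t']$, and is unchanged outside $(t-1,t'+1)$. For bounded $t'-t$, each of the three operations maps the Poisson law of the marks in this window to a law bounded by $C$ times it, whatever the marks outside. The same is then true of any bounded number of such operations. \emph{Closing} an edge on $[t,t']$ is defined symmetrically.

Fix $e$ and $u\in[-1,T]$. Take adjacent rooms $L,R$ in $\Lambda$, one of which contains $e$. Let $d$ be the door between them, and $d^-,d^+$ their other doors, which are ignored if not in $\Lambda$. Put $I=[u-10,u+11]$, and choose $g$ with $[g,g+7]\subseteq[0,T]\cap[u-9,u+10]$. Define configurations successively as follows.
\begin{itemize}
\item[$\omega_1$:] Open all edges of $L\cup R$, including $d$, on $[u-9,u+10]$. Divide $[g,g+7]$ into intervals of length $1/(2k+1)$, and in each of them add a uniform arrow to every such edge which has none.
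\item[$\omega_2$:] Close $d^-$ on $I$.
\item[$\omega_3$:] Close $d^+$ on $I$.
\item[$\omega_4$:] Close the ordinary edges of $R$ on $\{g+2\}$, and those of $L$ on $\{g+5\}$.
\item[$\omega_5$:] Close $d$ on $I$.
\end{itemize}
The law of the modified arrows also has density at most $C$, uniformly in $\mu\ge1$.

Suppose that $u$ is pivotal for $e$. Then $\omega_1\in A$ by monotonicity.

Next, $\omega_3\in A$ implies $\omega_4\in A$. Indeed, during $I\cap[0,T]$ an admissible path of $\omega_3$ is either always outside $L\cup R$, and is then unaffected, or always inside. In the second case we reroute it. It moves into $L$ during $[g,g+1]$, into $R$ during $[g+3,g+4]$, and to its original position at time $g+7$ during $[g+6,g+7]$. In between it waits in a room whose $k$ edges are open.

Finally, $\omega_5\notin A$. During $I\cap[0,T]$ a path must stay in $L$, in $R$, or outside both. In the first two cases it is not admissible at time $g+5$ or $g+2$ respectively. In the third case, an admissible path would also be admissible in the original configuration with $e$ declared closed on $[u,u+1]$, contradicting pivotality.

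It follows that $\omega_i\in A$ and $\omega_{i+1}\notin A$ for some $i\in\{1,2,4\}$.

\medskip\noindent\emph{Step 3.} For each such $i$, the two configurations differ only in the opening and closing marks of one door $d'$ in $J=[u-11,u+12]$. Let $Y$ denote all the other randomness, and let $m(Y)=\P(A\,|\,Y)$. The modifications were made edge by edge. So the modified $Y$ has density at most $C$ and, given it, so do the marks of $d'$ in $J$, in both $\omega_i$ and $\omega_{i+1}$. Therefore
\[
\P(\omega_i\in A,\ \omega_{i+1}\notin A)\le C\,\E\min\{m(Y),1-m(Y)\}\le2C\,\E\operatorname{Var}(\mathbf 1_A\,|\,Y).
\]
Let $\psi(d',t)$ be the probability that adding an opening mark at $(d',t)$ changes $\mathbf 1_A$, plus the same probability for a closing mark. By the Poincar\'e inequality, the last expectation is at most $\int_J\psi(d',t)\,dt$. By Russo's formula, $\partial_s\P(A)=\sum_{d'}\int\psi(d',t)\,dt$. When we sum over $e$ and integrate over $u$ in \eqref{eq:loc}, each $(d',t)$ receives bounded weight. This proves \eqref{eq:AG}.\qed

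\subsection{Proof of Theorem \ref{thm:crit}}

We apply Proposition \ref{prop:dfs} with $\lambda$ fixed and $K=\lfloor\log(1/v)/(8\log a)\rfloor$. Then $w^2\ge v^{1/4}$ and $12^{-K}\ge v^{1/8}$, so $h+f_2=o(w^2)$ as $v\to0$, by \eqref{eq:f2}.

To bound $f_1$ we return to the original time scale. For $0\le i\le K$ and $i+n$ even, call $(i,n)$ good if during $[n\sigma,(n+1)\sigma]$ there is no recovery at $i$ or its neighbors, and there is an arrow on each edge of the segment at $i$. A good site passes the infection to $(i\pm1,n+1)$. Given $\eps>0$, we can choose $\sigma$ and then $\lambda\ge1$ so that sites are bad with probability at most $\eps$.

Now use the contour argument for oriented percolation \cite[Sec.~10]{Du}. If no infection path lasts until time $3/v$, the set reached from the bottom row is bounded above by a contour which crosses the strip and has some length $l\ge K$. At least half of its steps go to the right. These steps require at least $l/4$ bad sites, of which at least $l/8$ are independent. There are $O(v^{-1}3^l)$ such contours. Choosing $\eps$ with $3\eps^{1/8}\le a^{-16}$, we get
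\[
f_1=O\big(v^{-1}a^{-16K}\big)=O(v).
\]

Hence $\lambda_0(v,p_c)\le\lambda$ for all small $v$. By \cite[Props.~2.1, 2.2]{LR}, $\lambda_0(v,p_c)/v$ is non-increasing and $\limsup_{v\to\infty}\lambda_0(v,p_c)<\infty$. These two facts bound $\lambda_0(v,p_c)$ for the remaining $v$.\qed

\subsection{Proofs of Lemmas \ref{lem:disc} and \ref{lem:finite}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
The conditioning below is like that in the last proof of \cite{LR}; related dominations for hidden Markov chains appear in \cite{Br}. It suffices to treat one edge. The second domination follows from the first by exchanging open and closed.

Put $\eps=(q-p)/2$, so that $\rho=\eps\delta$, and put $\gamma=1-e^{-\delta}$. The chain $\zeta^q_{n\delta}$ jumps from $0$ to $1$ with probability $q\gamma$, and from $1$ to $0$ with probability $(1-q)\gamma$. Let $M_n$ indicate that the edge is in $H_n^+(p)\cup D_n$. A step-by-step coupling exists provided that
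\begin{enumerate}[label=(\roman*)]
\item $\P(M_0=1)\le q$;
\item $\P(M_{n+1}=1\,|\,M_0,\dotsc,M_n)\le q\gamma$ when $M_n=0$;
\item $\P(M_{n+1}=0\,|\,M_0,\dotsc,M_n)\ge(1-q)\gamma$ always.
\end{enumerate}
The left sides of (i) and (ii) are at most $p+(p+\eps)\delta$ and $(p+\eps)\delta$, so both hold for small $\delta$.

For (iii), condition also on $\zeta^p_{n\delta}$. By the Markov property, the conditional probability that $\zeta^p_{(n+1)\delta}=0$ then depends only on the pair $(\zeta^p_{n\delta},M_n)$. It equals $(1-p)\gamma$ for the pair $(1,1)$, and $1$ for $(0,0)$. For $(0,1)$ it is at least $\eps e^{-p\delta}/(p+\eps)$, since the edge may belong to $D_n$ without having opened. For small $\delta$ all three values are at least $(1-p)\gamma$. The left side of (iii) is therefore at least $(1-p)\gamma e^{-p\delta}(1-\eps\delta)$, which exceeds $(1-q)\gamma$ for small $\delta$.
\end{proof}

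\begin{proof}[Proof of Lemma \ref{lem:finite}]
The case $n=1$ is trivial, so let $n\ge2$. In any state other than $\emptyset$ and $C$, infections occur at rate at least $\lambda$. From such a state, a recovery occurs before $C$ is reached with probability $O(1/\lambda)$, and $\{\emptyset,C\}$ is reached in mean time $O(1/\lambda)$.

Excursions from $C$ start at rate $n$, with the recovery of a uniform vertex $x_1$. When the healthy set is $\{x_1,\dotsc,x_i\}$, the next event is the recovery of a given $x_{i+1}$ with probability $(1+o(1))/(\lambda\,\partial_C\{x_1,\dotsc,x_i\})$. So an excursion reaches $\emptyset$ without any infection with probability $(1+o(1))\kappa(C)\lambda^{1-n}/n$. Any other route to $\emptyset$ needs at least $n$ recoveries after the first, and has probability $O(\lambda^{-n})$.

Starting from $C$, the total time spent in $C$ is thus exponential with rate $r=(1+o(1))\kappa(C)\lambda^{1-n}$. By Wald's identity, the time spent elsewhere before extinction has mean $O(1/(r\lambda))$. Hence, from any nonempty set, $r$ times the extinction time converges in law to a unit exponential. This gives the limit of $\P(\eta_T\ne\emptyset)$.

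Finally, with probability tending to $1$ there is no recovery in $[T-\lambda^{-1/2},T]$, and the arrows in that interval lead from each vertex to every other. On this event $\eta_T\in\{\emptyset,C\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991).
\bibitem{AV} T. Antunovi\'c and I. Veseli\'c, Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs, \emph{J. Stat. Phys.} 130 (2008).
\bibitem{Br} E. I. Broman, Stochastic domination for a hidden Markov chain with applications to the contact process in a randomly evolving environment, \emph{Ann. Probab.} 35 (2007).
\bibitem{DM} A. Deshayes and R. Marchand, The contact process can survive on a slightly subcritical dynamical percolation cluster, arXiv:2602.19794.
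\bibitem{Du} R. Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.} 12 (1984).
\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.
\bibitem{Ha} T. E. Harris, Contact interactions on a lattice, \emph{Ann. Probab.} 2 (1974).
\bibitem{HUVV} M. Hil\'ario, D. Ungaretti, D. Valesin and M. E. Vares, Results on the contact process with dynamic edges or under renewals, \emph{Electron. J. Probab.} 27 (2022); arXiv:2108.03219.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997).
\bibitem{LR} A. Linker and D. Remenik, The contact process with dynamic edges on $\Z$, \emph{Electron. J. Probab.} 25 (2020); arXiv:1905.02641.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
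\bibitem{Re} D. Reimer, Proof of the van den Berg--Kesten conjecture, \emph{Combin. Probab. Comput.} 9 (2000).
\bibitem{RS} M. Reitmeier and M. Seiler, Shape theorem for the contact process in a dynamical random environment, arXiv:2508.16330.
\bibitem{SS} M. Seiler and A. Sturm, Contact process in an evolving random environment, \emph{Electron. J. Probab.} 28 (2023); arXiv:2203.16270.
\end{thebibliography}

\end{document}
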